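\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}[1]{\overline{M}_{0,#1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\OC}{\mathrm{OC}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{Counting osculating curves with combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

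\begin{abstract}
Muratore found a recursive formula for the number of rational curves that osculate a hypersurface of a homogeneous variety at a general point. We give a short proof that uses neither relative Gromov--Witten theory nor virtual classes. We count the maps from $\PP^1$ that pass through a point $x$ and meet an anticanonical divisor at prescribed points of $\PP^1$. When $x$ moves into the divisor, these maps tend to finitely many combs whose teeth are osculating curves, and the formula is the count of these combs.
\end{abstract}

\maketitle

\section{Introduction}

At a general point of a general surface of degree at least $4$ in $\PP^3$ there are $2$ lines with contact of order $3$ and $27$ conics with contact of order $7$. The first number goes back to Salmon \cite[\S265]{Sal} and the second to Darboux \cite[p.~372]{Dar}. Muratore \cite{Mur} showed that they are the first two steps of a recursion that holds on every homogeneous variety. Our purpose is to prove his theorem by a direct count.

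Throughout, $X=G/P$ is a complex homogeneous variety, with $G$ connected semisimple and $P$ parabolic. The \emph{degree} of a curve class $\beta$, or of a map of class $\beta$, is $d_\beta:=c_1(X)\cdot\beta$.

\begin{defn}
Let $y$ be a smooth point of a hypersurface $Y\subset X$. Let $u:(\PP^1,0)\to(X,y)$ be a map of class $\beta$ whose image is not contained in $Y$. Its \emph{contact order} is the multiplicity of $u^*Y$ at $0$. We call $u$ \emph{osculating} if this order is at least $d_\beta-1$. We write $\OC(\beta,X)$ for the number of osculating maps of class $\beta$ at a general point of $Y$, up to reparametrization.
\end{defn}

Contact is thus measured along one branch, as in the moduli spaces of \cite{Mur}. It makes no difference whether we count these maps or their image curves (Remark~\ref{rem:curves}). The only input of the recursion is the descendant invariant
\[
I_\beta:=\int_{\M{1}(X,\beta)}\ev^*(\pt)\,\psi^{d_\beta-2}.
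\]

\begin{thm}\label{thm:main}
Let $\beta\ne0$ be an effective curve class on $X$, of degree $d$. Let $Y\subset X$ be a reduced hypersurface whose general point lies on no rational curve of degree at most $d$ contained in $Y$. Then $\OC(\beta,X)$ is finite, it does not depend on $Y$, and
\begin{equation}\label{eq:rec}
\OC(\beta,X)=(d-2)!\,I_\beta-\sum_{r=2}^{d}\frac{(d-2)!}{(d-r)!\,r!}
\sum_{\beta_1+\dots+\beta_r=\beta}\ \prod_{k=1}^r(d_{\beta_k}-1)\,\OC(\beta_k,X).
\end{equation}
The inner sum is over ordered decompositions into nonzero effective classes.
\end{thm}

This is \cite[Theorem 1.2]{Mur}, with the same formula; the constant $C_\beta$ of that paper is $d-2$. There $Y$ is general, smooth, very ample and free of rational curves, so our hypothesis is weaker. Some hypothesis is needed, since a plane in $\PP^3$ has no osculating lines. Muratore also obtains a virtual version of \eqref{eq:rec} for non-homogeneous $X$, which we do not consider.

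After multiplication by $d(d-1)$, Equation \eqref{eq:rec} reads
\begin{equation}\label{eq:power}
d!\,I_\beta=[q^\beta]\Bigl(1+\sum_{\gamma\neq0}(d_\gamma-1)\,\OC(\gamma,X)\,q^\gamma\Bigr)^{d},
\end{equation}
where $[q^\beta]$ denotes the coefficient of $q^\beta$. We show that both sides count the same finite set. First we replace $Y$ by an anticanonical divisor $D$. The left side is then the number of maps $u:\PP^1\to X$ of class $\beta$ with $u(\infty)=x$ and $u^*D=z_1+\dots+z_d$, for fixed general $x$ and $z_i$. Now let $x$ tend to a general point of $D$. In the limit $\PP^1$ is contracted, and at each $z_i$ either nothing happens or one osculating curve bubbles off. A bubble of class $\gamma$ can be smoothed in $d_\gamma-1$ ways. This gives the right side.

The proof in \cite{Mur} rests on Gathmann's formula \cite{Gat}, which describes how the virtual class of a space of relative stable maps changes when the contact order goes up by one. It applies the formula $d-1$ times and integrates over all the correction terms. Here the points $z_i$ are fixed and distinct, so bubbles cannot collide and there are only finitely many limits. Near each limit we solve the equations explicitly.

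Several related results are known. McDuff and Siegel \cite{McS}, building on Cieliebak and Mohnke \cite{CM}, define symplectic counts of curves tangent to a local divisor and prove that they do not depend on the divisor. Mikhalkin and Siegel \cite{MiS} obtain a more general recursion from symplectic field theory. For a smooth anticanonical divisor, the virtual analogue of \eqref{eq:power} says that the regularized quantum period is the classical period of the proper Landau--Ginzburg potential. For this we refer to Gr\"afnitz, Ruddat and Zaslow \cite{GRZ}, You \cite{You22,You25} and Johnston \cite{Joh}, who use scattering diagrams, relative mirror theorems, or degenerations in relative and logarithmic Gromov--Witten theory. That interpretation suggested our argument. The enumerative meaning of $d!\,I_\beta$ is due to Mandel \cite{Man}, and we include a proof. What we add is the elementary passage from Mandel's count to the osculating curves of an arbitrary $Y$. None of the results in this paragraph is assumed.

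Section~\ref{sec:moduli} lists the standard facts that we use. Section~\ref{sec:osc} shows that $\OC(\beta,X)$ is finite and independent of $Y$. Section~\ref{sec:anti} introduces the combs and obtains the left side of \eqref{eq:power}, and Section~\ref{sec:rec} obtains the right side. Section~\ref{sec:app} gives examples and solves the recursion.

\section{Moduli Spaces of Stable Maps}\label{sec:moduli}

Put $n=\dim X$. The bundle $T_X$ is globally generated and $-K_X$ is very ample. In particular, the maps $\PP^1\to X$ of bounded degree form a scheme of finite type.

\begin{fact}[{\cite[Theorems 1--3]{FP}}]\label{fact:FP}
The stack $\M{k}(X,\beta)$ is smooth and proper, of pure dimension $n+d_\beta+k-3$. The maps with smooth domain are dense in it.
\end{fact}

Let $u:C\to X$ be a map from a nodal curve of genus $0$, and let $p\in C$ be a smooth point. Then $H^1(C,u^*T_X(-p))=0$, because $u^*T_X(-p)$ is a quotient of a sum of copies of $\cO_C(-p)$. Deformation theory of morphisms \cite[II.1.7]{Kol} therefore gives the following.

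\begin{fact}\label{fact:Hom}
Let $(C_t,p)$, $t\in\CC^r$, be a family of such pointed curves. The space of pairs $(t,\,u:C_t\to X)$ is smooth over $\CC^r\times X$ via $(t,u)\mapsto(t,u(p))$. Its relative tangent space is $H^0(C_t,u^*T_X(-p))$.
\end{fact}

In particular the maps $(\PP^1,0)\to(X,y)$ of degree $e$ form a manifold of dimension $e$. We denote its tangent space at $u$ by $V_u$. It consists of the sections of $u^*T_X$ that vanish at $0$.

We write $\LL$ for the cotangent line bundle at the first marking, $\psi=c_1(\LL)$, and $\ev$ for evaluation at that marking. A morphism that forgets other markings, or forgets the map, pulls $\LL$ back to $\LL$ on the open set where it does not contract the component carrying the first marking. Finally, $\int_{\M{d+1}}\psi^{d-2}=1$ for $d\geq2$ \cite[\S25.2]{Hori}.

\section{Osculating Curves}\label{sec:osc}

Let $\beta$, $d$ and $Y$ be as in Theorem~\ref{thm:main}. We denote by $f$ a local equation of $Y$ and by $w$ the coordinate on $\PP^1$. The first lemma adapts the usual proof that a rational curve through a general point is free \cite[II.3]{Kol}.

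\begin{lem}\label{lem:general}
Let $y\in Y$ be general. Let $u:(\PP^1,0)\to(X,y)$ be a nonconstant map of degree $e\le d$ and contact order $m$. Then $m\le e-1$, and the linear map
\[
V_u\longrightarrow (w)/(w^{m+1}),\qquad v\longmapsto df(v),
\]
is surjective.
\end{lem}

\begin{proof}
The hypothesis on $Y$ makes $m$ finite. Consider all maps $u:\PP^1\to X$ of degree at most $d$ with $u(0)\in Y$ and image not in $Y$. Partition them into finitely many smooth varieties on which the contact order is constant. By generic smoothness, each of the evaluation maps from these varieties to $Y$ is a submersion at every point above $y$.

Let $E\subset u^*T_X$ be the subsheaf defined by $df(v)=O(w^m)$ at $0$. It is a vector bundle of degree $e-m$. In local coordinates $(f,x_2,\dots,x_n)$ at $y$, it has the frame $w^m\partial_f,\partial_{x_2},\dots,\partial_{x_n}$. Deformations of $u$ that keep the contact order give global sections of $E$, and by the choice of $y$ their last $n-1$ coordinates at $0$ are arbitrary. The global section $du(w\partial_w)$ of $E$ has coordinates $(c,0,\dots,0)$ at $0$, with $c\ne0$. So global sections span the fibre of $E$ at $0$, and $E\cong\bigoplus\cO(a_i)$ with all $a_i\ge0$.

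The nonzero section $du(w^2\partial_w)$ of $E$ vanishes at $0$, so $e-m=\sum a_i\ge1$. Surjectivity follows from $H^1(E(-1))=0$ and the exact sequence
\[
0\to E(-1)\to u^*T_X(-1)\to(w)/(w^{m+1})\to0,
\]
in which $\cO(-1)$ is the ideal sheaf of $0$.
\end{proof}

From now on $y$ is general in this sense. An osculating map of degree $e\leq d$ has contact order exactly $e-1$. It is birational onto its image, since a $k$-fold cover has contact order at most $k(e/k-1)=e-k$. In particular it has no automorphisms.

Next we look at limits. Let $(C,p,u)$ be a stable map of class $\beta$ with $u(p)=y$, possibly with further markings. Let $B$ be the connected component of $u^{-1}(y)$ that contains $p$. It is either $\{p\}$ or a tree of contracted components. The \emph{tails} $T_1,\dots,T_r$ are the closures of the connected components of $C\setminus B$. Each $T_k$ meets $B$ in one point $b_k$, and $u$ is nonconstant on the component of $T_k$ through $b_k$. Let $m_k$ be the contact order of this component at $b_k$, and let $e_k$ be the degree of $u|_{T_k}$. By Lemma~\ref{lem:general},
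\begin{equation}\label{eq:tails}
1\le m_k\le e_k-1,\qquad e_1+\dots+e_r=d.
\end{equation}
If $m_k=e_k-1$, then this component is osculating and $u$ contracts the rest of $T_k$.

The next lemma is a form of the argument principle; compare \cite[\S7]{CM}. Zeros are counted with multiplicity.

\begin{lem}\label{lem:limit}
Suppose that $(C,p,u)$ is the limit of a sequence of stable maps $u_\nu$ with smooth domain.
\begin{enumerate}
\item If holomorphic functions $f_\nu$ converge to $f$ near $y$, then exactly $\sum m_k$ zeros of $f_\nu\circ u_\nu$ tend to $B$.
\item Exactly $Y\cdot u_*[T_k]-m_k$ points of $u_\nu^*Y$ tend to $T_k\setminus\{b_k\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Draw an arbitrarily small circle around $b_k$ in each $T_k$. For large $\nu$ these circles persist on the domain of $u_\nu$. They cut it into $r$ discs and a central region, which is mapped close to $y$. The function $f_\nu\circ u_\nu$ has winding number $m_k$ along the $k$-th circle, so it has $\sum m_k$ zeros in the central region.

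The number of points of $u_\nu^*Y$ in the $k$-th disc is the Chern number of $u_\nu^*\cO(Y)$, relative to the trivialization that the equation of $Y$ gives on the boundary circle. This integer is preserved in the limit, where it equals $Y\cdot u_*[T_k]-m_k$.
\end{proof}

\begin{prop}\label{prop:indep}
The number $\OC(\beta,X)$ is finite and independent of $Y$.
\end{prop}

\begin{proof}
Take two hypersurfaces as in Theorem~\ref{thm:main}, each with a general point. After a translation by $G$, the two points are the same point $y$. Let $f_0,f_1$ be the local equations, and put $f_\lambda=(1-\lambda)f_0+\lambda f_1$. Let $W\subset\M{1}(X,\beta)\times\CC$ be the space of pairs $(u,\lambda)$ such that $u$ has smooth domain, $u(p)=y$, and $f_\lambda\circ u$ vanishes to order at least $d-1$ at $p$. Its closure $\overline W$ is proper over $\CC$.

Consider a point of $\overline W$ with $\lambda\in\{0,1\}$. Lemma~\ref{lem:limit}(1) and \eqref{eq:tails} give
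\[
d-1\le\sum m_k\le d-r.
\]
So $r=1$ and $m_1=d-1$, and only one component is not contracted. As there is a single marking, stability leaves no room for contracted components. The point is therefore an osculating map, and it lies in $W$.

At such a point the coefficients of $w,\dots,w^{d-2}$ in $f_\lambda\circ u$ have independent differentials on the $d$-dimensional space $V_u$, by Lemma~\ref{lem:general}. Dividing by the free action of the $2$-dimensional group $\mathrm{Aut}(\PP^1,0)$, we see that $W\to\CC$ is \'etale there. By properness, $\overline W$ is finite and \'etale over a Zariski open subset of $\CC$ containing $0$ and $1$. Hence these two fibres have the same finite cardinality.
\end{proof}

\begin{rem}\label{rem:curves}
For general $y$, an osculating map is determined by its image. Indeed, suppose that a curve of degree $e$ has two osculating branches at $y$, placed at $w=0$ and $w=\infty$. Repeat the proof of Lemma~\ref{lem:general}, imposing the contact order at both points, in the partition and in the definition of $E$. Since $du(w\partial_w)$ is still a section of $E$, we get $\deg E=e-2(e-1)\ge0$, so $e=2$. But all rational curves of degree $2$ through $y$ are osculating, so there are finitely many. Each is then invariant under the connected stabilizer of $y$. It is thus a Schubert curve, which is smooth and has only one branch at $y$.
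\end{rem}

\section{Anticanonical Construction}\label{sec:anti}

Let $D\in|-K_X|$ be general. It is smooth with trivial canonical bundle, so it is not uniruled \cite[IV.1.11]{Kol}. By Proposition~\ref{prop:indep}, we may take $Y=D$ for all classes of degree at most $d$. We fix a general point $y\in D$.

Let $U\subset\M{1}(X,\beta)$ be the open set of maps with smooth domain for which $u^*D$ consists of $d$ distinct unmarked points. It is dense: choose a map with smooth domain in each irreducible component, and apply Bertini's theorem to these finitely many maps. Define
\[
Z^\circ:=\{(\PP^1,p_0,p_1,\dots,p_d,u)\ :\ u^*D=p_1+\dots+p_d\}\subset\M{d+1}(X,\beta),
\]
and let $Z$ be its closure. The morphism $\pi:Z\to\M{1}(X,\beta)$ that forgets $p_1,\dots,p_d$ makes $Z^\circ$ a covering of $U$ of degree $d!$. So $Z$ has pure dimension $n+d-2$. This is also the dimension of the target of the proper morphism
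\[
\Phi=(\st,\ev):Z\longrightarrow\M{d+1}\times X,
\]
where $\st$ stabilizes the domain and $\ev$ evaluates at $p_0$. A general fibre of $\Phi$ consists of $\deg\Phi$ points, all in $Z^\circ$ and without automorphisms. Degrees of this kind are the naive counts of Keel and Yu \cite{KY}.

If $u$ is osculating of degree $e$, then $u^*D$ is $(e-1)\cdot0$ plus one further point. We call it the \emph{residual point} and always place it at $w=\infty$.

\begin{defn}\label{def:comb}
Let $\bz=(\PP^1,\infty,z_1,\dots,z_d)$ be a smooth marked curve. Choose a subset $S\subset\{1,\dots,d\}$ and osculating maps $u_k$ at $y$, for $k\in S$, whose classes add up to $\beta$. The associated \emph{comb over $\bz$} is the following stable map. Send $\PP^1$ to $y$, and attach the \emph{tooth} $u_k$ by gluing its point $0$ to $z_k$. Put $p_0=\infty$ and $p_i=z_i$ for $i\notin S$. For $k\in S$, let $p_k$ be the residual point of $u_k$.
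\end{defn}

There are finitely many combs over $\bz$, and they have no automorphisms.

\begin{lem}\label{lem:comb}
Let $\xi\in Z$ satisfy $\ev(\xi)=y$. Then $\st$ does not contract the component carrying $p_0$. If $\st(\xi)$ is a smooth curve $\bz$, then $\xi$ is a comb over $\bz$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:limit}, with $p=p_0$, to a sequence in $Z^\circ$ that tends to $\xi$. Among $p_1,\dots,p_d$, exactly $\sum m_k\ge1$ lie on $B$ and exactly $e_k-m_k\ge1$ lie on $T_k$. In particular $B\ne\{p_0\}$, so $B$ is a tree of contracted components.

Each component of $B$ has at least three special points. Beyond each of its nodes there is a marking, because there we find either a tail or a contracted end component. So $\st$ contracts no component of $B$.

If $\st(\xi)$ is smooth, it follows that $B$ is irreducible and that each tail has exactly one marking. Thus $m_k=e_k-1$, and $T_k$ consists of an osculating curve and possibly some contracted components. The latter cannot occur, since a contracted end component needs two markings. The marking of $T_k$ maps to $D$, so it is the residual point.
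\end{proof}

The next statement, and the idea of proving it by comparing cotangent lines, are due to Mandel \cite[Theorem 1.2]{Man}.

\begin{prop}\label{prop:degree}
We have $\deg\Phi=d!\,I_\beta$.
\end{prop}

\begin{proof}
Let $Z_x$ be the fibre of $\ev:Z\to X$ over a general point $x$. The locus where $\st$ contracts the component of $p_0$ is closed in $Z$. Its image in $X$ is closed and misses $y$ by Lemma~\ref{lem:comb}, so it misses $x$. The morphism $\pi$ contracts only components that map to points of $D$, and $x\notin D$. Hence $\pi^*\LL\cong\LL\cong\st^*\LL$ on $Z_x$. The class $\ev^*(\pt)\cap[Z]$ is supported on $Z_x$, so the projection formula gives
\[
d!\,I_\beta=\int_Z\ev^*(\pt)\,\pi^*\psi^{d-2}=\int_Z\ev^*(\pt)\,\st^*\psi^{d-2}=\deg\Phi.\qedhere
\]
\end{proof}

\section{Recursive Formula}\label{sec:rec}

It remains to count the maps that tend to a given comb. The answer is the product of the contact orders, a multiplicity familiar from \cite{CH,Gat}. In our situation it comes from a partial fraction expansion.

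\begin{prop}\label{prop:local}
Let $\xi$ be a comb over $\bz$ whose teeth $u_k$, $k\in S$, have degrees $e_k$. Put $m_k=e_k-1$. Fix a sufficiently small neighbourhood of $\xi$. For every $x\notin D$ close enough to $y$, it contains exactly $\prod_{k\in S}m_k$ points of $Z^\circ\cap\Phi^{-1}(\bz,x)$.
\end{prop}

\begin{proof}
\emph{The domains.} For $t\in\CC^S$, let $C_t\subset\PP^1\times(\PP^1)^S$ be the curve
\[
(z-z_k)\,w_k=t_k,\qquad k\in S.
\]
Let $p_0$ be its point over $z=\infty$, and let $p_i$ be its point over $z=z_i$ for $i\notin S$. For $k\in S$, let $p_k$ be the point $z=z_k$, $w_k=\infty$. Then $C_0$ is the domain of $\xi$. On it, $w_k$ is the coordinate of the $k$-th tooth and vanishes on the other components. If no $t_k$ is zero, then $z$ identifies $C_t$ with $\bz$.

Let $H$ be the space of pairs $(t,\,u:C_t\to X)$, and write $x=u(p_0)$. By Fact~\ref{fact:Hom}, the map $(t,x):H\to\CC^S\times X$ is smooth, with relative tangent space $\bigoplus V_{u_k}$ at $\xi$. The family $C_t$ smooths the nodes of $C_0$ independently and keeps the stabilization $\bz$ fixed. The isomorphisms between its members are the rescalings $(w_k,t_k)\mapsto(\lambda_kw_k,\lambda_kt_k)$. So near $\xi$, the fibre $\st^{-1}(\bz)\subset\M{d+1}(X,\beta)$ is the quotient of $H$ by this action of $(\CC^*)^S$. The action is free there, since $\xi$ has no automorphisms.

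\smallskip
\emph{The coordinates.} Trivialize $\cO(D)$ near $y$, so that the section defining $D$ becomes a function $f$. The line bundles $u^*\cO(D)$ and $\cO(\sum e_kp_k)$ have the same degree on each component of $C_0$. As the genus is $0$, they are isomorphic over a neighbourhood of $\xi$ in $H$. We choose the isomorphism that matches their trivializations at $p_0$. The functions $1$ and $w_k^j$, for $1\le j\le e_k$, form a basis of sections of $\cO(\sum e_kp_k)$. The equation of $D$ therefore pulls back to
\begin{equation}\label{eq:sigma}
\sigma=f(x)+\sum_{k\in S}\sum_{j=1}^{e_k}a_{k,j}\,w_k^j,
\end{equation}
where the $a_{k,j}$ are holomorphic functions on $H$ near $\xi$. At $\xi$ itself, $\sigma=\sum\alpha_kw_k^{m_k}$ with all $\alpha_k\ne0$.

We claim that $(t,x,a)$ are local coordinates on $H$. Since $\dim V_{u_k}=e_k$, it suffices to show that, for $t=0$ and $x=y$, first order deformations of $u_k$ move $a_{k,1},\dots,a_{k,e_k}$ arbitrarily. Near $w_k=0$ on the tooth we have $\sigma=h\cdot(f\circ u_k)$, where $h(0)=1$ throughout the deformation. So $v\in V_{u_k}$ changes $\sigma$ by $h\cdot df(v)$ modulo $w_k^{m_k+1}$. By Lemma~\ref{lem:general}, the first $m_k$ coefficients move arbitrarily. The reparametrization $w_k\mapsto w_k/(1+\mu w_k)$ turns $\alpha_kw_k^{m_k}$ into $\alpha_kw_k^{m_k}(1+\mu w_k)$, so it moves the last coefficient alone. This proves the claim.

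\smallskip
\emph{The equations.} Expand in partial fractions
\[
R(z):=\frac{\prod_{i=1}^d(z-z_i)}{\prod_{k\in S}(z-z_k)^{e_k}}
=1+\sum_{k\in S}\sum_{j=1}^{m_k}\frac{c_{k,j}}{(z-z_k)^j}.
\]
The $z_i$ are distinct, so $c_{k,m_k}\ne0$. Rescaling $w_k$ multiplies $\alpha_k$ by $\lambda_k^{-m_k}$. We may thus assume that $\alpha_k=c_{k,m_k}$, and then the equations $a_{k,m_k}=c_{k,m_k}$ define a slice transverse to the orbit of $\xi$. A small neighbourhood of $\xi$ in this slice is a chart of $\st^{-1}(\bz)$. Its coordinates are $t$, $x$ and the $a_{k,j}$ with $j\ne m_k$.

A point of this chart with $x\notin D$ lies in $Z^\circ$ if and only if no $t_k$ is zero and the rational function $\sigma$ has divisor $\sum z_i-\sum e_kz_k$. The last condition says that $\sigma=f(x)R$. Substituting $w_k=t_k/(z-z_k)$ in \eqref{eq:sigma}, it becomes
\[
a_{k,j}\,t_k^j=f(x)\,c_{k,j}\quad(1\le j\le m_k),\qquad a_{k,e_k}=0.
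\]
Since $a_{k,m_k}=c_{k,m_k}$, this is equivalent to
\[
t_k^{m_k}=f(x),\qquad a_{k,j}=c_{k,j}\,t_k^{m_k-j}\quad(1\le j<m_k),\qquad a_{k,e_k}=0.
\]
A solution is a choice of an $m_k$-th root of $f(x)\ne0$ for each $k$. There are $\prod m_k$ of them, and all tend to $\xi$ as $x$ tends to $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Finiteness and independence of $Y$ are Proposition~\ref{prop:indep}. Fix a general $\bz$. For general $x$, the fibre $\Phi^{-1}(\bz,x)$ consists of $d!\,I_\beta$ points of $Z^\circ$, by Proposition~\ref{prop:degree}. Take such an $x$ close to $y$. By properness of $\Phi$ and Lemma~\ref{lem:comb}, each of these points is close to a comb over $\bz$. A comb with $r$ teeth is given by one of $\binom dr$ subsets $S$ and an ordered list of $r$ osculating curves. Proposition~\ref{prop:local} therefore gives
\[
d!\,I_\beta=\sum_{r=1}^d\binom dr\sum_{\beta_1+\dots+\beta_r=\beta}\ \prod_{k=1}^r(d_{\beta_k}-1)\,\OC(\beta_k,X),
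\]
which is \eqref{eq:power}. The term with $r=1$ is $d(d-1)\,\OC(\beta,X)$. Solving for it yields \eqref{eq:rec}.
\end{proof}

\section{Applications}\label{sec:app}

\begin{example}
If $\beta$ is $a$ times the class of a line in $\PP^s$, then $I_\beta=1/(a!)^{s+1}$ \cite[\S1.4]{Pan}. Write $N_a=\OC(\beta,\PP^3)$. For $a=1,2,3$, Equation \eqref{eq:power} gives successively
\begin{align*}
24&=4\cdot3N_1,\\
2520&=8\cdot7N_2+\tbinom82(3N_1)^2,\\
369600&=12\cdot11N_3+2\tbinom{12}2(3N_1)(7N_2)+\tbinom{12}3(3N_1)^3.
\end{align*}
We recover Salmon's $N_1=2$ and Darboux's $N_2=27$, and we find $N_3=1306$. For $\PP^2$ the first values are $1,1,4,26$, in agreement with the symplectic counts of \cite{McS}.
\end{example}

The form \eqref{eq:power} also lets us solve the recursion by Lagrange inversion. The same inversion relates the proper Landau--Ginzburg potential to the mirror map; see \cite{You25}.

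\begin{cor}
In the notation of Theorem~\ref{thm:main},
\[
\OC(\beta,X)=\sum_{r\ge1}\frac{(-1)^{r-1}(d-1)^{r-2}}{r!}\sum_{\beta_1+\dots+\beta_r=\beta}\ \prod_{k=1}^r(d_{\beta_k}-1)!\,I_{\beta_k}.
\]
\end{cor}

\begin{proof}
Put
\[
F(T)=1+\sum_{\gamma\neq0}(d_\gamma-1)\,\OC(\gamma,X)\,q^\gamma T^{d_\gamma},\qquad
g(\tau)=\sum_{\gamma\neq0}(d_\gamma-1)!\,I_\gamma\,q^\gamma\tau^{d_\gamma},
\]
and let $T(\tau)$ be the power series with $T=\tau F(T)$. Lagrange inversion gives $[\tau^e]\log(T/\tau)=\frac1e[T^e]F^e$ for $e\ge1$. By \eqref{eq:power}, this means that $T=\tau\exp g$. Changing variables and integrating by parts in a formal residue, we get
\[
[T^d]F=\operatorname{Res}\,\tau^{-1}T^{-d}\,\mathrm{d}T
=\frac1{1-d}\operatorname{Res}\,T^{1-d}\tau^{-2}\,\mathrm{d}\tau
=\frac1{1-d}\,[\tau^d]\exp\bigl((1-d)g\bigr).
\]
Now compare the coefficients of $q^\beta$.
\end{proof}

For conics in $\PP^3$ this reads $6!/2^4-(3!)^2/2=27$.

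\end{document}
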